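# Gapless pion condensation at nonzero quark mass: the ground state without an ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-flavor Nambu–Jona-Lasinio model with a three-momentum cutoff and nonzero current quark mass is considered in the mean field approximation at zero temperature. Near the point where the pion and quark thresholds meet, the homogeneous gapless pion condensate is compared with all periodic scalar and pseudoscalar fields. It is proved to be the minimum among all fields within a fixed finite distance of it. If the cutoff is large enough compared with the constituent quark mass, it is the global minimum, unique up to its phase. For homogeneous fields a closed-form criterion is obtained, sharp up to a term linear in the current quark mass. At a cutoff of 0.65 GeV and the physical pion mass it admits constituent masses up to 0.51 GeV, against 0.36 GeV in the chiral limit.

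---

Cold strongly interacting matter contains a charged pion condensate once the isospin chemical potential $\mu_I$ exceeds the pion mass $m_\pi$ [1]. It is less clear whether this condensate survives the addition of baryons. The baryon chemical potential $\mu_B$ separates the Fermi levels of the paired quarks and antiquarks. A uniform superfluid may then collapse into the normal phase, or turn into a crystal of the Larkin–Ovchinnikov–Fulde–Ferrell (LOFF) type.

In the Nambu–Jona-Lasinio (NJL) model, Ebert and Klimenko [2] found numerically a gapless pion condensed (GPC) phase with nonzero baryon density. They worked in the chiral limit with homogeneous fields, and expected the phase to persist for massive quarks. He, Jin and Zhuang [3] confirmed this numerically for one parameter set. They also tested the response to small uniform perturbations and currents, and made a comparison with a LOFF ansatz (see also [4], and [5] for cold atoms). The review [6] does not regard the resulting small region as a robust prediction, and electrically neutral matter does not reach it [7]. In these works the spatial form of the condensate is fixed in advance. Translation invariance of the minimizer has been proved in BCS theory without mismatch, near the critical temperature [8], but we know of no such result for a gapless superfluid.

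Here we ask whether the GPC phase remains the ground state when the fields may have any periodic shape. We prove that it does at large cutoff, and that it withstands all modulations below a fixed amplitude at every cutoff above the constituent mass. We also replace the numerical search over model parameters by an explicit inequality. The estimates of fermion densities adapt methods of Rumin [9], of Frank, Lewin, Lieb and Seiringer [10], and of Frank [11]. They are proved below in the form needed.

The model has three colors and the Lagrangian
$$
L=\bar q\big[i\gamma^\rho\partial_\rho-m+\mu\gamma^0+\nu\tau_3\gamma^0\big]q+G\big[(\bar qq)^2+(\bar qi\gamma^5\vec\tau q)^2\big],\tag{1}
$$
where $\mu=\mu_B/3$, $\nu=\mu_I/2$ and $m>0$. For a constant dynamical mass $M\ge0$ and pion condensate $\Delta\ge0$, the mean field thermodynamic potential (TDP) is [2]
$$
\Omega(M,\Delta)=\frac{(M-m)^2+\Delta^2}{4G}-\int_p\big[\max(E_+,\mu)+\max(E_-,\mu)\big],\qquad \int_p\equiv\frac3{\pi^2}\int_0^\Lambda p^2dp .\tag{2}
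$$
Here $E=\sqrt{p^2+M^2}$ and $E_\pm=\sqrt{(E\pm\nu)^2+\Delta^2}$. We write $R^2=M^2+\Delta^2$, $\theta_\pm=\theta(E_\pm-\mu)$ and $(x)_+=\max(x,0)$. At $\Delta\ne0$ the gap equations are equivalent to
$$
\frac1{2G}=\int_p\Big(\frac{\theta_-}{E_-}+\frac{\theta_+}{E_+}\Big),\qquad
\frac m{2G}=\nu M\int_p\frac1E\Big(\frac{\theta_-}{E_-}-\frac{\theta_+}{E_+}\Big).\tag{3}
$$

Let $M_q$ be the constituent mass in the vacuum, $E_q=\sqrt{p^2+M_q^2}$ and $\nu_c=m_\pi/2$. The vacuum gap equation and the pion pole condition [12] give
$$
\frac1{4G}=\int_p\frac{E_q}{E_q^2-\nu_c^2},\qquad \frac m{4G}=M_q\nu_c^2\int_p\frac1{E_q(E_q^2-\nu_c^2)} .\tag{4}
$$
We take $\Lambda$, $M_q$, $m_\pi$ as the parameters and always assume $0<m_\pi<2M_q$ and $\Lambda\ge M_q$. The thresholds for pions and for $u$ quarks meet at the point $O=(\mu_c,\nu_c)$, where $\mu_c=M_q-\nu_c$.

Now let $\Phi(x)=(\sigma,\pi_1,\pi_2,\pi_3)$ be any smooth real static field, periodic with respect to any lattice. The cutoff is imposed on the quark field through the projector $P$ onto $|\vec p|<\Lambda$. Then
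$$
\Omega[\Phi]=\frac{\langle(\sigma-m)^2+\vec\pi^2\rangle}{4G}-\frac32\,{\rm Tr}\,|H-\mu|,\qquad
H=P\big(\vec\alpha\cdot\vec p+\Phi\cdot\Gamma-\nu\tau_3\big)P,\tag{5}
$$
with $\Gamma_0=\gamma^0$ and $\Gamma_a=i\gamma^0\gamma^5\tau_a$. The brackets denote the space average. Tr is the trace per unit volume on the range of $P$, without color, and tr is the trace of $8\times8$ matrices. At each Bloch momentum $H$ is a finite matrix. The seven Hermitian matrices $\alpha_j,\Gamma_0,\dots,\Gamma_3$ anticommute and square to one, and $\tau_3=-i\Gamma_1\Gamma_2$. For $\Phi=(M,\Delta,0,0)$, Eq. (5) reduces to (2).

Let $\mu_0(\nu)$ be the quark gap in the ordinary pion condensed phase at $\mu=0$. Fix any $a>\mu_0'(\nu_c)$ and consider the open wedge
$$
W:\qquad \nu>\nu_c,\qquad \mu_0(\nu)<\mu<\mu_c+a(\nu-\nu_c).
$$
Finally, put $T={\rm arsinh}(\Lambda/M_q)$ and
$$
h=3T-\frac94+3e^{-2T}-\frac34e^{-4T},\qquad h_0=1+\Big(1-\frac{m_\pi}{M_q}\Big)^4 .\tag{6}
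$$

**Theorem.** *For each choice of parameters, the following holds at all points of $W$ close enough to $O$. The gap equations have a solution $\Phi_*=(M,\Delta,0,0)$ near $(M_q,0,0,0)$ with $\Delta>0$ and one gapless Fermi sphere, $E_-(k_F)=\mu$. Its baryon density $k_F^3/3\pi^2$ is positive and tends to zero as $\mu\to\mu_0(\nu)$. Moreover:*

**i)** *If $\Lambda\ge1.25M_q$, $m_\pi\le0.6M_q$ and $h>h_0$, this solution is the global minimum point (GMP) of (2). If $h+\pi^2m/(GM_q^3)<h_0$, it is not.*

**ii)** *There is $\eta>0$, depending only on $m_\pi/M_q$, such that $\Omega[\Phi]\ge\Omega[\Phi_*]$ for all periodic fields with $\sup_x|\Phi(x)-\Phi_*|\le\eta M_q$.*

**iii)** *There is $x_0$, depending only on $m_\pi/M_q$, such that for $\Lambda\ge x_0M_q$ one has $\Omega[\Phi]\ge\Omega[\Phi_*]$ for all periodic fields.*

*In ii) and iii), equality holds only for the constant fields obtained from $\Phi_*$ by a $U_{I_3}(1)$ rotation.*

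Since $\Delta\to0$ at $O$ while $\eta$ stays fixed, ii) covers more than small fluctuations of the condensate. It includes plane waves of any wave vector, LOFF crystals and vortex lattices with amplitudes of order $\Delta$. In the proofs we set $M_q=1$.

We begin with the construction of the solution. Its basis, used again later, is the identity
$$
x=\kappa+\frac{x^2-\kappa^2}{2\kappa}-\frac{(x-\kappa)^2}{2\kappa}.\tag{7}
$$
Let $\Omega_0$ be the TDP (2) at $\mu=0$. At $\nu=\nu_c$, apply (7) with $x=E_\pm$ and $\kappa=\kappa_\pm\equiv E_q\pm\nu_c$. Using (4), we get
$$
\Omega_0(M,\Delta)-\Omega_0(1,0)=\int_p\Big\{\sum_\pm\frac{(E_\pm-\kappa_\pm)^2}{2\kappa_\pm}+\frac{2\nu_c^2}{E_q^2-\nu_c^2}\Big[E-E_q-\frac{M-1}{E_q}\Big]\Big\}.\tag{8}
$$
The square bracket is nonnegative because $E$ is convex in $M$. So $(1,0)$ is the only GMP of $\Omega_0$. In the variables $M$ and $z=\Delta^2$ the function $\Omega_0$ is analytic near this point, also for slightly negative $z$. Its Hessian there is positive definite, since the differentials of $E_+$ and $E_-$ are linearly independent.

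Near $O$ and $(1,0)$ we have $\Omega=\Omega_0-\int_p(\mu-E_-)_+$. The last term is $(\mu-E_-|_{p=0})_+^{5/2}$ times a smooth function. It is therefore twice continuously differentiable, and its first and second derivatives vanish at the point considered. By the implicit function theorem, $\Omega$ has a unique stationary point $(M,z)$ nearby. This point is a strict local minimum and is continuously differentiable in $\mu,\nu$.

At $z=0$ one has $\partial_\nu\partial_M\Omega_0=0$ and $\partial_\nu\partial_z\Omega_0<0$. Hence
$$
z=z_1(\nu-\nu_c)+o\big(|\nu-\nu_c|+|\mu-\mu_c|\big),\qquad z_1>0,
$$
and $z>0$ in $W$ near $O$. The Fermi sphere is not empty there. Otherwise $(M,z)$ would be the stationary point of $\Omega_0$, whose gap $\mu_0(\nu)$ is smaller than $\mu$, a contradiction. At $\mu=\mu_0(\nu)$ the two stationary points coincide, so $k_F\to0$ on this line. This proves the first part of the theorem.

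Let us turn to i). The TDP is continuous and grows at infinity. For the first claim it is thus enough to show that $(1,0)$ is the only GMP at the point $O$ itself. Put $S=\sqrt{p^2+R^2}$. If $R\ge1$, then $E_\pm\ge S-\nu_c\ge\mu_c$, so $\Omega=\Omega_0$ and (8) applies. Let therefore $y=1-R^2\in(0,1]$.

At $\Delta=0$ the integrand of (2) equals $\max(E,\mu+\nu)+\max(E,|\mu-\nu|)$. From (4) and (7),
$$
\begin{aligned}
\Omega(R,0)-\Omega(1,0)&=\frac{m(1-R)^2}{4G}+\int_p\Big[\frac{(E_q-S)^2}{E_q}-(1-S)_+-(|1-m_\pi|-S)_+\Big]\\
&\ge\frac{m(1-R)^2}{4G}+\frac3{\pi^2}\big[b(y)-h_0\,g(y)\big],
\end{aligned}\tag{9}
$$
where
$$
b(y)=\int_0^\Lambda\frac{p^2(E_q-S)^2}{E_q}\,dp,\qquad g(y)=\int_0^\Lambda p^2(1-S)_+\,dp .
$$
The inequality follows by rescaling $p$ in the last term, and it is an equality at $R=0$. Since $b(1)=h/12$ and $g(1)=1/12$,
$$
\Omega(0,0)-\Omega(1,0)=\frac m{4G}+\frac{h-h_0}{4\pi^2}.
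$$
By continuity this proves the second claim of i).

Now assume the hypotheses of the first claim, and let $F=b-hg$. Then $F(0)=F'(0)=F(1)=0$, and
$$
\begin{aligned}
-F'(1)&=\frac T4-\frac5{16}+\frac12e^{-2T}-\frac3{16}e^{-4T},\\
F''&=\frac12\Big[{\rm arsinh}\frac\Lambda R-\frac{\Lambda}{\sqrt{\Lambda^2+R^2}}\Big]-\frac h4\,{\rm arcosh}\frac1R,\\
R\frac{dF''}{dR}&=\frac h{4\sqrt y}-\frac{\Lambda^3}{2(\Lambda^2+R^2)^{3/2}} .
\end{aligned}
$$
The first expression is about $0.008$ at $\Lambda=1.25$. Its $T$ derivative, $(1-e^{-2T})(1-3e^{-2T})/4$, is positive from there on, so $F'(1)<0$. The third expression decreases with $y$. Thus $F''$ starts from a positive value, decreases, and afterwards can only increase. It follows that $F'$ changes sign just once, from plus to minus. Hence $F\ge0$, and
$$
b-h_0g\ge(h-h_0)g>0 .\tag{10}
$$

It remains to include $\Delta$. Let $\mathcal P$ be the integral in (2). At fixed $R$ we use $\theta_+\ge\theta_-$ and $E_+^2-E_-^2=4\nu_cE$ to obtain
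$$
\frac{\partial\mathcal P}{\partial\Delta^2}=\int_p\frac{\nu_c}{2E}\Big(\frac{\theta_-}{E_-}-\frac{\theta_+}{E_+}\Big)\le\int_p\frac{2\nu_c^2\,\theta_-}{E_+E_-(E_++E_-)}\le\nu_c^2\int_p\frac{\omega(S)}{S^3},\tag{11}
$$
where $\omega(S)=[1-\nu_c^2/\max(S^2,1)]^{-1}$. To check the last step, note that $E_++E_-\ge2S$ by the triangle inequality. For $S\ge1$ one has $E_+E_-\ge S^2-\nu_c^2$. For $S<1$ and $E_-\ge1-\nu_c$, the relation $E_+^2+E_-^2=2(S^2+\nu_c^2)$ gives $E_+\le1+\nu_c$. Then $E_+E_-\ge(1-\nu_c^2)(E_++E_-)^2/4$, which suffices.

Define $J(L)=\int_0^Lp^2\omega(E_q)E_q^{-3}dp$, so that $3\nu_c^2J(\Lambda)/\pi^2=m/4G$. With $v=L/\sqrt{1+L^2}$, for $\nu_c\le0.3$ and $L\ge1.25$,
$$
0\le-\frac{d\ln\omega}{d\ln S}\le\frac{2\nu_c^2}{1-\nu_c^2}<0.2,\qquad
\frac{d\ln J}{d\ln L}\le\frac{v^3}{{\rm artanh}\,v-v}<1.8 .
$$
The last fraction decreases with $v$ and is about $1.785$ at $L=1.25$. After the substitution $p\to Rp$, these two bounds show that the right side of (11) is at most $m/(4GR^2)$. Integrating over $\Delta^2$ and using (9), we find for $0<R<1$
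$$
\Omega(M,\Delta)-\Omega(1,0)\ge\frac3{\pi^2}\big[b-h_0g\big]+\frac m{4G}\Big(R-\frac MR\Big)^2 .
$$
This is positive by (10), and $R=0$ is covered by (9). Statement i) is proved.

We now come to inhomogeneous fields. The Hamiltonian $H_*=H[\Phi_*]$ depends on the phase of the condensate, but its square does not:
$$
K^2\equiv H_*^2=p^2+R^2+\nu^2-2\nu\tau_3(\vec\alpha\cdot\vec p+\Gamma_0M).
$$
So we compare $H$ with $K=|H_*|$, whose eigenvalues are $E_\pm$. The anticommutation relations give
$$
Y\equiv H^2-K^2=PVP-Z,\qquad Z=P\,(\Phi\cdot\Gamma)(1-P)(\Phi\cdot\Gamma)\,P\ge0,
$$
$$
V=|\Phi|^2-R^2-i\alpha_j\,\partial_j\Phi\cdot\Gamma-2\nu\tau_3\big[\Gamma_0(\sigma-M)+\Gamma_3\pi_3\big].\tag{12}
$$
The local matrix $V(x)$ vanishes identically only on the $U_{I_3}(1)$ orbit of $\Phi_*$. With $X=|H|-K$, we measure the distance from this orbit by
$$
\mathcal D={\rm Tr}\,K^{-1}X^2+{\rm Tr}\,K^{-1}Z .\tag{13}
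$$
The plan is to show that deforming the Dirac sea costs $\frac34\mathcal D$, and that the Fermi sea regains only a small part of this.

As in the usual proof of Klein's inequality, scalar inequalities can be turned into trace inequalities. The trace of a function of $H$ times a function of $\vec p$ and $K$ is a sum over pairs of eigenvectors, with the nonnegative weights $|\langle e|\vec p,\kappa\rangle|^2$. Here $e$ and $\kappa$ are eigenvalues of $H$ and $K$. In such sums $\delta\equiv e^2-\kappa^2$ turns into $Y$, $\delta^2$ into $Y^2$, and $(|e|-\kappa)^2$ into $X^2$.

Until further notice we assume $|\Phi(x)|\le3\Lambda$. The letters $C,c$ denote positive constants that depend only on $\nu_c$, and in particular not on $\Lambda$ or on the lattice. Two small numbers $p_0\le1/4$ and $\eta<\mu_c/4$ will be fixed later, also depending only on $\nu_c$. We take $(\mu,\nu)$ so close to $O$ that
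$$
k_F\le p_0/2,\qquad K\ge\mu-\eta,\qquad \Delta\le\eta/4,\qquad 3\eta<\mu<1,
$$
and also $c(1+p)\le K\le C(1+p)$ and $c\le dE_-^2/dp^2\le1$.

Let $\chi$ project onto the branch $E_-$ with $p<p_0$, and put
$$
\bar\chi=P-\chi,\qquad \Pi=\theta(\mu-K)\le\chi,\qquad B=\theta(\mu-|H|),\qquad \varepsilon=K^2-\mu^2 .
$$
Close to $O$ one has $\varepsilon\ge c(p^2+p_0^2)$ on the range of $\bar\chi$.

*The first step* is to show that a small region of momenta carries only a small share of $\mathcal D$. The diagonal of $Z$ is
$$
{\rm tr}\,Z(\vec p,\vec p)=8\sum_q|\Phi_q|^2\,\theta(|\vec p+\vec q|-\Lambda),
$$
where $\Phi_q$ are the Fourier coefficients. Integration over $p<\Lambda$, together with ${\rm Tr}\,Z\le C\Lambda\mathcal D$, gives
$$
\Lambda\sum_q\min(|\vec q|,\Lambda)\,|\Phi_q|^2\le C\mathcal D .\tag{14}
$$

Since $|e|,\kappa\le C\Lambda$, we have $\delta^2\le C\Lambda^3(|e|-\kappa)^2/\kappa$, and so ${\rm Tr}\,Y^2\le C\Lambda^3\mathcal D$. The same bound holds for ${\rm Tr}\,Z^2$, because $\|Z\|\le9\Lambda^2$. Hence it holds for ${\rm Tr}(PVP)^2$. Let $\tilde V$ be the part of $V$ with wave vectors $|\vec q|\le5\Lambda/4$. For each such $\vec q$ the conditions $p<\Lambda$ and $|\vec p+\vec q|<\Lambda$ hold on a volume of at least $c\Lambda^3$. Therefore
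$$
\langle{\rm tr}\,\tilde V^2\rangle\le C\mathcal D .\tag{15}
$$

On states with $p\le1/4$, the operator $PVP$ involves only $\tilde V$. The diagonal of $Z$ there involves only $|\vec q|>3\Lambda/4$, so it is at most $C\mathcal D/\Lambda^2$ by (14). Using $Z^2\le9\Lambda^2Z$, we obtain for every function $w(\vec p)\ge0$ supported in $p\le1/4$
$$
{\rm Tr}\,wY^2+{\rm Tr}\,wZ\le C\mathcal D\int w\,d^3p .\tag{16}
$$
In particular,
$$
{\rm Tr}\,\chi Y^2+{\rm Tr}\,\chi Z\le Cp_0^3\,\mathcal D,\qquad {\rm Tr}\,\bar\chi B\le C\mathcal D/p_0 .\tag{17}
$$
For the second bound, let $|e|<\mu$ and let $\kappa$ belong to $\bar\chi$. If $p\le1/4$, then $1\le C\delta^2/(p^2+p_0^2)^2$ and (16) applies. If $p>1/4$, then $1\le C(|e|-\kappa)^2/\kappa$ and (13) applies.

*The second step* deals with the fact that the spectrum of $H$ need not be symmetric about zero. We claim that, for every real bounded function $\varphi$,
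$$
{\rm Tr}\,\varphi(K)H={\rm Tr}\,\varphi(K)H^3=0 .\tag{18}
$$
Indeed, $\varphi(K)=\varphi_0(p)+\varphi_1(p)\,\tau_3(\vec\alpha\cdot\vec p+\Gamma_0M)$ with real $\varphi_0,\varphi_1$. Insert $\tau_3=-i\Gamma_1\Gamma_2$ and the Fourier series of $\Phi$. A product of the seven anticommuting matrices has nonzero trace only if each occurs an even number of times, or each an odd number of times. The latter is impossible, since at most four factors come from the five matrices $\alpha_j,\Gamma_0,\Gamma_3$.

In a surviving term the matrix trace is therefore real and the number of $\alpha$'s is even. The total number of matrices is also even, which forces an odd number of factors $\tau_3$ and hence an odd power of $i$. Since $\Phi_q^*=\Phi_{-q}$, complex conjugation combined with reversal of all momenta changes the sign of the sum. But the traces in (18) are real, so they vanish.

*The third step* estimates the energy regained at the Fermi surface. We use Rumin's inequality [9]. Let $A,A'\ge0$ be functions of $\vec p$ and $K$. Let $0\le\gamma\le A'$ be a periodic operator with density $\rho(x)={\rm tr}\,\gamma(x,x)$, and put $n(s)={\rm Tr}\,A'\theta(s-A)$. Then
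$$
{\rm Tr}\,A\gamma\ge\Big\langle\int_0^\infty\big(\sqrt\rho-\sqrt{n(s)}\big)_+^2\,ds\Big\rangle .\tag{19}
$$
To prove it, write ${\rm Tr}\,A\gamma=\int_0^\infty\langle\rho_s\rangle ds$, where $\rho_s$ is the density of $\theta(A-s)\gamma\,\theta(A-s)$. The quantity $\sqrt{\rho(x)}$ is the norm of $\gamma^{1/2}$ applied to a point source at $x$. The triangle inequality thus gives $\sqrt\rho\le\sqrt{\rho_s}+\sqrt{n(s)}$, and (19) follows.

Following [10], put $Q=\chi B\chi-\Pi$, $Q_+=(\chi-\Pi)Q(\chi-\Pi)$ and $Q_-=-\Pi Q\Pi$. From $0\le\chi B\chi\le\chi$ we get $0\le Q_\pm\le\chi$ and $Q^2\le Q_++Q_-$. Hence
$$
t\equiv{\rm Tr}\,\varepsilon Q={\rm Tr}\,|\varepsilon|(Q_++Q_-)\ge{\rm Tr}\,|\varepsilon|Q^2 .
$$
For $A=|\varepsilon|$ and $A'=\chi$ one has $n(s)\le Cp_0s$. By (19), the densities of $Q_\pm$ obey $\langle\rho_\pm^2\rangle\le Cp_0t$.

The remaining blocks of $Q$ connect $p<k_F$ with $p'>k_F$. For them we use the Cauchy–Schwarz inequality with the weight $|\varepsilon_p|+|\varepsilon_{p'}|\ge c(p'^2-p^2)$, and the bound on the static Lindhard function,
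$$
\int_{p<k_F<|\vec p+\vec q|}\frac{d^3p}{|\vec p+\vec q|^2-p^2}\le Ck_F .
$$
Together these estimates give $|{\rm Tr}\,QV|=|{\rm Tr}\,Q\tilde V|\le C(p_0\,t\,\langle{\rm tr}\,\tilde V^2\rangle)^{1/2}$. Maximizing over $t$ and using (15), we obtain
$$
-{\rm Tr}\,Q(\varepsilon+V)\le Cp_0\mathcal D .\tag{20}
$$

Since $H^2-\mu^2=\varepsilon+Y$, we have the identity
$$
{\rm Tr}\,\chi(\mu^2-H^2)_+=-{\rm Tr}\,\Pi(\varepsilon+Y)-{\rm Tr}\,Q(\varepsilon+V)+{\rm Tr}\,QZ-{\rm Tr}\,\chi B\bar\chi Y .
$$
Here ${\rm Tr}\,QZ\le{\rm Tr}\,\chi Z$, and the modulus of the last term is at most $({\rm Tr}\,\bar\chi B\;{\rm Tr}\,\chi Y^2)^{1/2}$. So (17) and (20) yield
$$
{\rm Tr}\,\chi(\mu^2-H^2)_+\le-{\rm Tr}\,\Pi(\varepsilon+Y)+Cp_0\mathcal D .\tag{21}
$$

The quantity that actually enters (5) is $f(e)=(\mu-e)_+$ for $e>0$, with $f(e)=0$ for $e\le0$. With the convention ${\rm sgn}\,0=-1$,
$$
|e-\mu|=|e|-\mu\,{\rm sgn}\,e+2f(e).\tag{22}
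$$
Write $2f(e)=(\mu^2-e^2)_+/\mu+u(e)$. Then $u=(\mu-e)_+^2/\mu$ for $e>0$, and $u=-(\mu^2-e^2)_+/\mu$ for $e\le0$. If $\kappa\ge\mu$, this gives $u\le C\delta^2$. If $\kappa<\mu$, dropping the positive parts gives
$$
u(e)\le\frac{e^2-\mu^2}{\mu}+\mu-|e|+\mu\,{\rm sgn}\,e-e .
$$
In this expression we replace $|e|$ by $\kappa+\delta/2\kappa$, and ${\rm sgn}\,e$ by $3e/2\kappa-e^3/2\kappa^3$. Each replacement has an error of at most $C\delta^2$, for all real $e$. The terms odd in $e$ then drop out by (18), and the errors are bounded by (17). Adding (21) divided by $\mu$, we arrive at
$$
2\,{\rm Tr}\,\chi f(H)\le{\rm Tr}\,\Pi\big(\mu-K-\tfrac12K^{-1}Y\big)+Cp_0\mathcal D .\tag{23}
$$

*The fourth step* counts the levels that a strong field can push deep into the gap or across zero. Let $U(x)=|\Phi-\Phi_*|$ where this exceeds $\eta$, and $U(x)=0$ elsewhere. Then $\pm(H-H_*)\le\eta+PUP$. Put $e_0=\mu-3\eta$. On the positive and negative spectral subspaces of $H_*$, respectively, we have as quadratic forms
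$$
\pm H-e_0\ge K-\mu+2\eta-PUP\ge\eta K-PUP .
$$
At each Bloch momentum either subspace contains half of the states. Let $N$ be the number of nonpositive eigenvalues of $\eta K-PUP$ per unit volume. By the min-max principle, the number of levels of $H$ above $e_0$ falls short of one half of the total by at most $N$. The same holds below $-e_0$. Hence at most $2N$ levels lie in $[-e_0,e_0]$, and
$$
|{\rm Tr}\,{\rm sgn}\,H|\le2N,\qquad {\rm Tr}\,\bar\chi f(H)\le3\eta\,{\rm Tr}\,\bar\chi B+2\mu N .\tag{24}
$$

We bound $N$ as in [11]. Take $A=\eta K$, and let $\Theta$ project onto the eigenvalues $\ge1$ of $A^{-1/2}PUPA^{-1/2}$. For $\gamma=A^{-1/2}\Theta A^{-1/2}\le A^{-1}$ we have $N={\rm Tr}\,\Theta={\rm Tr}\,A\gamma\le\langle U\rho\rangle$. Now $n(s)\le C_\eta s^2$, so (19) gives $N\ge c_\eta\langle\rho^{3/2}\rangle$. Hölder's inequality then implies
$$
N\le C_\eta\langle U^3\rangle .\tag{25}
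$$

We can now collect the terms. By (7),
$$
{\rm Tr}\,|H|={\rm Tr}\big(K+\tfrac12K^{-1}Y-\tfrac12K^{-1}X^2\big).
$$
Combining this with (17) and (22)–(25), we get
$$
{\rm Tr}\,|H-\mu|\le{\rm Tr}\max(K,\mu)+\tfrac12{\rm Tr}\,(P-\Pi)K^{-1}V-\Big(\frac12-Cp_0-\frac{C\eta}{p_0}\Big)\mathcal D+C_\eta\langle U^3\rangle .
$$
The first term on the right equals ${\rm Tr}\,|H_*-\mu|$. The second depends only on $\langle V\rangle$. The projectors onto the branches $E_\mp$ are $\frac12[1\pm\tau_3(\vec\alpha\cdot\vec p+\Gamma_0M)/E]$, so (12) and the gap equations (3) give
$$
\tfrac34{\rm Tr}\,(P-\Pi)K^{-1}V=\frac{\langle|\Phi|^2-R^2\rangle}{4G}-\frac{m\langle\sigma-M\rangle}{2G}.
$$
This cancels exactly the change of the first term in (5). We now choose first $p_0$ and then $\eta$ small enough, and obtain
$$
\Omega[\Phi]-\Omega[\Phi_*]\ge\tfrac12\mathcal D-C\langle U^3\rangle .\tag{26}
$$
For the fields in ii) one has $|\Phi|\le3\Lambda$ and $U=0$. If $\mathcal D=0$, then $\Phi$ is constant by (14), and $V=0$ by (15). This proves ii).

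For iii) we show that the last term of (26) is small compared with $\mathcal D$ at large $\Lambda$. For $k=1,2,4,\ldots\le\Lambda$, let $\psi_{k,x}$ be the normalized wave packet centered at $x$ with a flat momentum profile on the shell $k/2<p<k$. Its spinor is a fixed eigenvector of $\tau_3\Gamma_0$, with eigenvalue $\pm1$. The shells are disjoint, have volume of order $k^3$, and satisfy $K\le Ck$. Thus
$$
\sum_kk^2\big\langle\|X\psi_{k,x}\|^2\big\rangle\le C\mathcal D,\tag{27}
$$
where the average is over $x$.

Let $H_x$ be the Hamiltonian with the constant field $\Phi(x)$. A shift by $\vec q$ moves at most a fraction $C\min(|\vec q|,\Lambda)/k$ of the shell out of itself. Therefore, by (14),
$$
\big\langle\|(H-H_x)\psi_{k,x}\|^2\big\rangle\le\frac Ck\sum_q\min(|\vec q|,\Lambda)|\Phi_q|^2\le\frac{C\mathcal D}{k\Lambda}.\tag{28}
$$

For $\psi=\psi_{k,x}$, Eq. (12) gives
$$
\|H_x\psi\|^2-\|K\psi\|^2=|\Phi(x)|^2-R^2\mp2\nu\big(\sigma(x)-M\big)\equiv d_\pm(x),
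$$
because $\tau_3\Gamma_3$ anticommutes with $\tau_3\Gamma_0$. The sum of these two norms is at most $C(k+|\Phi(x)|)$. Their difference is at most $\|X\psi\|+\|(H-H_x)\psi\|$ in modulus. So (27) and (28) imply
$$
\Big\langle(d_+^2+d_-^2)\sum_k\frac{k^2}{(k+|\Phi|)^2}\Big\rangle\le C\mathcal D .
$$

The polynomial $d_+^2+d_-^2=2(|\Phi|^2-R^2)^2+8\nu^2(\sigma-M)^2$ vanishes only at $\sigma=M$, $|\vec\pi|=\Delta$. This set lies within $2\Delta\le\eta/2$ of $\Phi_*$. Hence, with $\xi=1+|\Phi|$, the polynomial is at least $c\,\xi^4$ wherever $U\ne0$. The sum over $k$ is at least $c\ln(2+\Lambda/\xi)$, because $|\Phi|\le3\Lambda$. Finally, $\xi\ln(2+\Lambda/\xi)$ increases with $\xi$, and $U\le C\xi$. It follows that
$$
\langle U^3\rangle\le\frac{C\mathcal D}{\ln(2+\Lambda)} .
$$
For $\Lambda\ge x_0$ with $x_0$ large enough, (26) therefore gives $\Omega[\Phi]-\Omega[\Phi_*]\ge\mathcal D/4$.

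It remains to remove the assumption $|\Phi|\le3\Lambda$. Given any $\Phi$, let $\Sigma={\rm sgn}(H-\mu)$ and define the smooth periodic field
$$
\hat\Phi_a(x)=m\,\delta_{a0}+3G\,{\rm tr}\,\Gamma_a\Sigma(x,x),\qquad a=0,\dots,3 .
$$
Using ${\rm Tr}\,|H[\hat\Phi]-\mu|\ge{\rm Tr}\,\Sigma(H[\hat\Phi]-\mu)$ and completing the square, one finds
$$
\Omega[\Phi]\ge\Omega[\hat\Phi]+\frac{\langle|\Phi-\hat\Phi|^2\rangle}{4G}.
$$
Since $\|\Sigma\|\le1$, we have $|\hat\Phi|\le m+4G\Lambda^3/\pi^2$. Eq. (4) gives $m<1$ and $4G\Lambda^2\le\sqrt2\,\pi^2$, so $|\hat\Phi|\le3\Lambda$. The previous bound applies to $\hat\Phi$, and equality forces $\Phi=\hat\Phi$ to lie on the orbit of $\Phi_*$. This completes the proof of the theorem.

Let us see what i) means for the parameters discussed in [2]. In the chiral limit the criterion becomes $h>2$, or approximately $M_q<0.555\Lambda$. This is the familiar condition that quark matter is not self-bound [13]. At the point $O$, however, the $d$ quark chemical potential is only $M_q-m_\pi$. This lowers the pressure of the competing chirally restored phase, and 2 is replaced by $h_0$. With $m_\pi=0.14$ GeV, Eq. (6) gives:

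| $\Lambda$ (GeV) | $M_q$ (GeV) | $h$ | $h_0$ | $h>2$ | $h>h_0$ |
|---|---|---|---|---|---|
| 0.65 | 0.300 | 2.44 | 1.08 | yes | yes |
| 0.58 | 0.428 | 1.40 | 1.21 | no | yes |
| 0.65 | 0.510 | 1.286 | 1.277 | no | yes |

The first row is set 1 of [2]. The second is the choice of [14], quoted in [2] as an example without a GPC phase. By i), the homogeneous TDP of the model (1) does have this phase for these values once the pion has its physical mass. At $\Lambda=0.65$ GeV the criterion holds for all $M_q$ between 0.24 and 0.51 GeV, whereas $h>2$ requires $M_q\lesssim0.36$ GeV.

In summary, at nonzero current quark mass the gapless pion condensate branches off continuously from the ordinary one in a wedge with its apex at $\mu_I=m_\pi$, $\mu_B=3(M_q-m_\pi/2)$. It is the homogeneous ground state under the explicit conditions of i). It is stable against all periodic modulations up to a fixed amplitude. At large $\Lambda/M_q$ it is the ground state among all periodic fields.

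These results have limits. We have not computed $\eta$, $x_0$ or the size of the wedge. Since $x_0$ enters through a logarithm it may be very large, and we have not proved iii) for the parameters in the table. Inhomogeneous phases of the NJL model are also known to depend on the regularization [15]. The sharp cutoff produces the extra stiffness (14). In the estimates behind ii) it serves only to control the cutoff term $Z$ itself, but in iii) it is used essentially. Diquark pairing and electric neutrality were not included. Whether iii) holds at realistic cutoffs and in other regularizations remains open.

**References**

[1] D. T. Son and M. A. Stephanov, Phys. Rev. Lett. **86**, 592 (2001); hep-ph/0011365.

[2] D. Ebert and K. G. Klimenko, hep-ph/0507007.

[3] L. He, M. Jin and P. Zhuang, Phys. Rev. D **74**, 036005 (2006), hep-ph/0604224.

[4] C. Mu, L. He and Y. Liu, Phys. Rev. D **82**, 056006 (2010).

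[5] D. T. Son and M. A. Stephanov, Phys. Rev. A **74**, 013614 (2006).

[6] T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, arXiv:1912.08635.

[7] J. O. Andersen and L. Kyllingstad, hep-ph/0701033.

[8] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

[9] M. Rumin, Duke Math. J. **160**, 567 (2011).

[10] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013), arXiv:1108.4246.

[11] R. L. Frank, arXiv:1206.3325.

[12] L. He, M. Jin and P. Zhuang, Phys. Rev. D **71**, 116001 (2005), hep-ph/0503272.

[13] M. Buballa, Phys. Rep. **407**, 205 (2005), hep-ph/0402234.

[14] A. Barducci, R. Casalbuoni, G. Pettini and L. Ravagli, Phys. Rev. D **69**, 096004 (2004), hep-ph/0402104.

[15] L. Pannullo, M. Wagner and M. Winstel, arXiv:2406.11312.
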